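\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lc}{l^*}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The lower bound theorem for local $h^*$-polynomials]{Star subdivisions and the lower bound theorem for local $h^*$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
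\keywords{lattice polytopes, Ehrhart theory, local $h^*$-polynomials}

\begin{abstract}
Katz and Stapledon proved that the number of interior lattice points of a
$d$-dimensional lattice polytope is a lower bound for the coefficients of
$t,\ldots,t^d$ in its local $h^*$-polynomial. Their proof rests on the unimodality
of local $h$-polynomials of regular subdivisions, which they obtain from the relative
hard Lefschetz theorem. We replace this by a short induction on the number of interior
lattice points, using a single formula for the subdivision of a polytope into pyramids.
The induction needs only the non-negativity of $g$-polynomials and local
$h^*$-polynomials, which we derive from the hard Lefschetz theorem for polytopes.
It also gives a stronger bound, which implies Hibi's lower bound theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \define{$h^*$-polynomial} $h^*(P;t)$ of a lattice polytope $P$ records the number
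of lattice points in each dilate of $P$. Once the contributions of the proper faces are
removed, what remains is the \define{local $h^*$-polynomial} $\lc(P;t)$
(Definition~\ref{d:local}). When $P$ is a simplex, it counts the lattice points of an
open parallelepiped by height \cite{BMLattice}. The general definition is due to Stanley
\cite[Example~7.13]{StaSubdivisions}, and his conjecture that the coefficients are
non-negative was proved by Borisov and Mavlyutov \cite{BMString} and by Karu
\cite{KarEhrhart}. See \cite[Section~2]{BKN} for a survey.

The coefficients need not be unimodal \cite[Example~7.22]{KS}. However, Katz and
Stapledon proved the following lower bound theorem, which is the theorem stated in the
introduction of \cite{KS} (see also \cite[Theorem~7.20]{KS}). We write $n(P)$ for the
number of lattice points in the relative interior of $P$.

\begin{ntheorem}
If $P$ is a lattice polytope of dimension $d \ge 1$, then
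$\lc(P;t) = \lc_1 t + \cdots + \lc_d t^d$, where $\lc_1 = n(P)$ and
$\lc_i \ge \lc_1$ for all $1 \le i \le d$.
\end{ntheorem}

The proof in \cite{KS} chooses a fine regular subdivision of $P$ and expands $\lc(P;t)$
in terms of its relative local $h$-polynomials, using a general theory of subdivisions of
Eulerian posets. These polynomials are shown to be non-negative and unimodal by applying
the decomposition theorem and the relative hard Lefschetz theorem to a toric morphism
\cite[Theorem~6.1]{KS}. A second proof uses the monodromy of a degenerating family of
hypersurfaces \cite[Remark~9.5]{KS}. Local $h$-polynomials have since been revisited
through a relative hard Lefschetz theorem for fans \cite{KarRelative}, through Lefschetz
modules \cite{AHL}, and through relative $g$-polynomials \cite{StapKLS}.

Our proof does not use local $h$-polynomials. Let $v$ be an interior lattice point of $P$,
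and cut $P$ into the pyramids $R * v$ over its proper faces $R$. A direct computation
(Proposition~\ref{p:star}) gives
\[
\lc(P;t) = \sum_{R < P} \lc(R;t)\big(h_R(t) - g_R(t)\big) + \sum_{R < P} \lc(R*v;t)\, h_R(t),
\]
where $h_R$ and $g_R$ are the toric $h$- and $g$-polynomials of the interval $[R,P]$.
The empty face contributes at least $t + \cdots + t^d$ to the first sum, and this accounts
for $v$. Every other interior lattice point is interior to exactly one of the pyramids, and
by induction it contributes at least $t + \cdots + t^d$ to the second sum.

The only inequalities that this induction requires are $g \ge 0$ and $\lc \ge 0$, both of
which were known before \cite{KS}. Since the second is the case $n(P) = 0$ of the theorem,
we include a proof of it. Apart from textbook facts, we quote two results. One is Hochster's
theorem that normal semigroup rings are Cohen--Macaulay. The other is the hard Lefschetz
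theorem for polytopes, in the form that identifies $g$-polynomials with Hilbert series
(Theorem~\ref{t:stalks}). The latter is deep, and we do not know how to avoid it. However,
it involves neither lattice points nor subdivisions, and its topological version is also
an input to \cite[Section~6]{KS}. What we eliminate are the decomposition theorem for
algebraic maps, the relative hard Lefschetz theorem, regular subdivisions, and the theory
of subdivisions of posets. For simplices, our proof is entirely elementary
(Remark~\ref{r:simplex}).

Several ingredients come from earlier work. The formula above is a special case of the
subdivision formula \cite[Lemma~7.12(4)]{KS}, although we prove it from scratch. Its
counterpart for $h^*$-polynomials and triangulations goes back to Betke and McMullen
\cite{BMLattice} (see also \cite[Section~2]{StapInequalities}). Treating the interior lattice
points one at a time is in the spirit of Hibi's proof of his lower bound theorem
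\cite{HibLower}. Our proof of non-negativity is a variant of Karu's \cite{KarEhrhart}, with
the semigroup rings used in \cite{BMString} in place of a triangulation. The contribution of
this paper is the deduction of the lower bound from non-negativity in Section~\ref{s:star}.

\subsection{Organization of the paper}
Section~\ref{s:poly} contains the definitions and two elementary lemmas.
Section~\ref{s:nonneg} establishes non-negativity. In Section~\ref{s:star}, we prove the
theorem, together with a refinement.

\medskip
\noindent
{\it Notation and conventions.}
We write $R \le Q$ if $R$ is a face of $Q$, and $R < Q$ if it is a proper face. The empty
set is a face, of dimension $-1$. Inequalities between polynomials are coefficientwise.
We set $s_{a,b} = t^a + t^{a+1} + \cdots + t^b$, which is zero if $a > b$. Observe that
\begin{equation}\label{e:product}
s_{a,b}\, s_{a',b'} \ge s_{a+a',\,b+b'} \quad \text{if } a \le b \text{ and } a' \le b'.
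\end{equation}

\section{Polynomials associated to polytopes}\label{s:poly}

In this section, we recall the invariants that appear in the proof.

\subsection{The $g$-polynomial}

\begin{definition}[\cite{StaGeneralized}]
Let $R \le Q$ be faces of a polytope, and let $c = \dim Q - \dim R$. The
\define{$g$-polynomial} $g([R,Q];t)$ equals $1$ if $c = 0$. If $c > 0$, it is determined by
the requirements that its degree is less than $c/2$ and that
\begin{equation}\label{e:g}
t^c g([R,Q];t^{-1}) = \sum_{R \le S \le Q} g([R,S];t)\,(t-1)^{\dim Q - \dim S}.
\end{equation}
\end{definition}

It depends only on the poset $[R,Q]$. Comparing the coefficients of $t^c$ and $t^{c-1}$ in
\eqref{e:g} shows that its constant term is $1$, and that if $P$ is a $d$-dimensional polytope
with $f_0 \ge 1$ vertices, then
\begin{equation}\label{e:glinear}
g([\emptyset,P];t) \equiv 1 + (f_0 - d - 1)t \pmod{t^2}.
\end{equation}

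If $v$ lies outside the affine span of $Q$, then the \define{pyramid} $Q * v$ is the convex
hull of $Q \cup \{v\}$. Its faces are $S$ and $S * v$ for $S \le Q$, where
$\emptyset * v = \{v\}$. The following lemma is well known.

\begin{lemma}\label{l:pyramid}
If $R \le Q$, then $g([R,Q*v];t) = g([R*v,Q*v];t) = g([R,Q];t)$.
\end{lemma}

\begin{proof}
The last two intervals are isomorphic. For the first, we use induction on
$c = \dim Q - \dim R$, and check that $g([R,Q];t)$ has the defining properties of
$g([R,Q*v];t)$. Its degree is less than $(c+1)/2$. If we substitute it in the recursion for
$[R,Q*v]$ and pair $S$ with $S*v$, then the right hand side becomes
\[
\sum_{R \le S \le Q} g([R,S];t)\,(t-1)^{\dim Q - \dim S}\big((t-1) + 1\big)
= t^{c+1} g([R,Q];t^{-1}),
\]
as required.
\end{proof}

\subsection{The local $h^*$-polynomial}

Let $P \subseteq \R^N$ be a lattice polytope of dimension $d$, and let
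$C_P \subseteq \R^{N+1}$ be the cone over $P \times \{1\}$, with $C_\emptyset = \{0\}$.
The degree of a point of $\R^{N+1}$ is its last coordinate. The $h^*$-polynomial is defined by
\[
\Ehr_P(t) := \sum_{m \in C_P \cap \Z^{N+1}} t^{\deg m} = \frac{h^*(P;t)}{(1-t)^{d+1}}.
\]
If $P$ is non-empty, then $h^*(P;t)$ has degree at most $d$ by Ehrhart's theorem. Its constant
term is $1$, and its linear coefficient is $\#(P \cap \Z^N) - d - 1$.

\begin{definition}\label{d:local}
The \define{local $h^*$-polynomials} of lattice polytopes are defined recursively by
\begin{equation}\label{e:local}
h^*(P;t) = \sum_{Q \le P} \lc(Q;t)\, g([Q,P];t).
\end{equation}
\end{definition}

By Stanley's inversion formula \cite[Corollary~8.3]{StaSubdivisions}, this agrees with the
definition by an alternating sum in \cite[Definition~7.2]{KS}. Note that
$\lc(\emptyset;t) = 1$, and that $\lc(P;t) = 0$ if $P$ is a point.

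\begin{lemma}\label{l:linear}
If $d \ge 1$, then $\lc(P;t)$ has degree at most $d$, and
$\lc(P;t) \equiv n(P)\,t \pmod{t^2}$.
\end{lemma}

\begin{proof}
We use induction on $d$. The terms of \eqref{e:local} with $Q < P$ have degree at most $d$,
which gives the first claim. By \eqref{e:glinear}, their sum is congruent modulo $t^2$ to
\[
1 + (f_0 - d - 1)t + \sum_{Q < P,\ \dim Q \ge 1} n(Q)\,t
= 1 + \big(\#(P \cap \Z^N) - n(P) - d - 1\big)t.
\]
Subtracting this from $h^*(P;t)$ gives the second claim.
\end{proof}

\section{Non-negativity}\label{s:nonneg}

In this section, we show that $g$-polynomials and local $h^*$-polynomials have non-negative
coefficients. Only Corollary~\ref{c:nonneg} is used afterwards.

Fix a lattice polytope $P \subseteq \R^N$. For a face $Q$, let $A_Q$ be the graded ring of real
polynomial functions on the linear span of $C_Q$. It is a quotient of $A = A_P$. Modules are
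finitely generated and non-negatively graded, and maps preserve degree. We write
$\overline{M} = M/A_{>0}M$, and $\Hilb$ for the Hilbert series. A surjection $F \to M$ of
$A_Q$-modules is a \define{minimal cover} if $F$ is free and $\overline{F} \to \overline{M}$ is
an isomorphism. By the graded Nakayama lemma, minimal covers exist and are unique up to
isomorphism over $M$. Moreover, every surjection from a free module onto $M$ is the sum of a
minimal cover and the zero map on a complementary free summand.

\begin{definition}[\cite{BBFK,BL}]
A \define{sheaf} $\cF$ consists of an $A_Q$-module $\cF_Q$ for each $Q \le P$, together with
$A$-linear restriction maps $\cF_Q \to \cF_S$ for $S \le Q$ that are compatible with
composition. Let $\cF_{\partial Q}$ be the $A_Q$-module of compatible families in
$\prod_{S < Q} \cF_S$. The sheaf is \define{pure} if, for every $Q$, the module $\cF_Q$ is free
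over $A_Q$ and $\cF_Q \to \cF_{\partial Q}$ is surjective.
\end{definition}

For each face $R$, define a sheaf $\cL^R$ as follows. Set $\cL^R_Q = 0$ unless $R \le Q$, and
set $\cL^R_R = A_R$. For $R < Q$, inductively let $\cL^R_Q \to \cL^R_{\partial Q}$ be a minimal
cover over $A_Q$. We quote the following form of the hard Lefschetz theorem for polytopes. It is
due to \cite{BBFK,BL,KarHard}, and is stated in this way in \cite[Theorem~2.4(b)]{Braden}.

\begin{theorem}\label{t:stalks}
If $R \le Q$, then $\Hilb\big(\overline{\cL^R_Q}\big) = g([R,Q];t)$.
\end{theorem}

The next lemma is the numerical content of the splitting of pure sheaves in \cite{BBFK,BL}.

\begin{lemma}\label{l:split}
If $\cF$ is pure, then there are polynomials $k_R(t) \ge 0$ such that
$\Hilb(\overline{\cF_Q}) = \sum_{R \le Q} k_R(t)\, g([R,Q];t)$ for every face $Q$.
\end{lemma}

\begin{proof}
By induction on $\dim Q$, we construct graded vector spaces $K_Q$ and isomorphisms
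\begin{equation}\label{e:split}
\cF_Q \cong \bigoplus_{R \le Q} K_R \otimes \cL^R_Q
\end{equation}
that commute with restriction. The isomorphisms for the proper faces of $Q$ identify
$\cF_{\partial Q}$ with $\bigoplus_{R < Q} K_R \otimes \cL^R_{\partial Q}$. Hence
$\bigoplus_{R < Q} K_R \otimes \cL^R_Q$ is a minimal cover of $\cF_{\partial Q}$. Since $\cF$ is
pure, $\cF_Q$ is the direct sum of this cover and a free module $K_Q \otimes A_Q$ that restricts
to zero. This gives \eqref{e:split}. Now set $k_R = \Hilb(K_R)$ and apply Theorem~\ref{t:stalks}.
\end{proof}

\begin{lemma}\label{l:ehrhart}
There is a pure sheaf $\cE$ with $\Hilb(\overline{\cE_Q}) = h^*(Q;t)$ for every face $Q$.
\end{lemma}

\begin{proof}
Let $\cE_Q$ be the graded semigroup ring with $\R$-basis
$\{x^m \mid m \in C_Q \cap \Z^{N+1}\}$. For $S \le Q$, restriction is the ring homomorphism that
deletes the monomials outside $C_S$. An element of $\cE_{\partial Q}$ assigns a well-defined
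coefficient to each lattice point on the boundary of $C_Q$, so it lifts to $\cE_Q$.

Let $W$ be the set of vertices of $P \times \{1\}$, and choose $a = (a_w) \in \R^W$. Let a linear
form $\ell \in A_Q$ act on $\cE_Q$ as multiplication by
\[
\theta_\ell = \sum_{w \in W \cap C_Q} a_w\, \ell(w)\, x^w.
\]
This is compatible with restriction.

We claim that, for general $a$, the origin is the only complex point of $\Spec \cE_Q$ at which all
the $\theta_\ell$ vanish (this is the non-degeneracy condition of \cite{Kou}). Any other point $x$
lies in the torus orbit $T_R$ of a non-empty face $R \le Q$. This orbit has dimension
$r = \dim R + 1$, and $x^m \ne 0$ on it precisely when $m \in C_R$. The equations therefore read
\[
\sum_{w \in W \cap C_R} a_w\, x^w\, w = 0.
\]
For fixed $x \in T_R$, these are $r$ independent linear conditions on $a \in \C^W$. Hence the
solutions $(a,x)$ form a variety of dimension $\#W$. The equations are homogeneous in $x$, so the
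non-empty fibers of the projection to $\C^W$ have positive dimension, and its image lies in a
proper subvariety. Choosing a real $a$ outside these finitely many subvarieties proves the claim.

The ring $\cE_Q$ has Krull dimension $\dim Q + 1$, so the claim shows that a basis of the linear
forms in $A_Q$ maps to a homogeneous system of parameters. By Hochster's theorem \cite{Hoc}, the
semigroup ring of the lattice points in a rational polyhedral cone is Cohen--Macaulay. Hence
$\cE_Q$ is a finitely generated free $A_Q$-module, and
$\Hilb(\overline{\cE_Q}) = (1-t)^{\dim Q + 1}\Ehr_Q(t) = h^*(Q;t)$.
\end{proof}

\begin{corollary}\label{c:nonneg}
For every lattice polytope $P$ and every face $R$, we have $g([R,P];t) \ge 0$ and $\lc(P;t) \ge 0$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{t:stalks}. For $\cF = \cE$, the polynomials $k_R$ of
Lemma~\ref{l:split} satisfy the recursion \eqref{e:local}, and so $k_R(t) = \lc(R;t)$ for all $R$.
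\end{proof}

\section{Star subdivisions and the lower bound}\label{s:star}

In this section, we prove the theorem in the introduction. Let $P$ be a lattice polytope of
dimension $d \ge 1$. For $R < P$, we set $c = d - \dim R$, and write
\[
g_R(t) = g([R,P];t) = \sum_{j < c/2} g_{R,j}\,t^j, \qquad
h_R(t) = \sum_{R \le Q < P} g([R,Q];t)\,(t-1)^{d-1-\dim Q}.
\]
Equation \eqref{e:g} says that $(t-1)h_R(t) = t^c g_R(t^{-1}) - g_R(t)$. Hence
\begin{equation}\label{e:strings}
h_R = \sum_{j < c/2} g_{R,j}\, s_{j,\,c-1-j}, \qquad
h_R - g_R = \sum_{j < c/2} g_{R,j}\, s_{j+1,\,c-1-j}.
\end{equation}
Since $g_{R,0} = 1$ and $g_{R,j} \ge 0$, we obtain
\begin{equation}\label{e:bounds}
h_R \ge s_{0,\,d-1-\dim R}, \qquad h_R - g_R \ge s_{1,\,d-1-\dim R} \ge 0.
\end{equation}

\subsection{Proof of the lower bound theorem}

\begin{proposition}\label{p:star}
If $v$ is a lattice point in the relative interior of $P$, then
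\begin{equation}\label{e:star}
\lc(P;t) = \sum_{R < P} \lc(R;t)\big(h_R(t) - g_R(t)\big) + \sum_{R < P} \lc(R*v;t)\, h_R(t).
\end{equation}
\end{proposition}

\begin{proof}
Each point $m \in C_P$ can be written uniquely as $y + \lambda(v,1)$, with $y$ on the boundary of
$C_P$ and $\lambda \ge 0$. Let $R < P$ be the smallest face with $y \in C_R$. For $Q < P$, we have
$m \in C_{Q*v}$ if and only if $R \le Q$. Euler's relation gives
$\sum_{R \le Q < P} (-1)^{d-1-\dim Q} = 1$, and therefore
\[
\Ehr_P(t) = \sum_{Q < P} (-1)^{d-1-\dim Q} \Ehr_{Q*v}(t).
\]
Multiply by $(1-t)^{d+1}$, and expand each $h^*(Q*v;t)$ using \eqref{e:local} and
Lemma~\ref{l:pyramid}:
\begin{align*}
h^*(P;t) &= \sum_{Q < P} (t-1)^{d-1-\dim Q}\, h^*(Q*v;t) \\
&= \sum_{Q < P} (t-1)^{d-1-\dim Q} \sum_{R \le Q} \big(\lc(R;t) + \lc(R*v;t)\big)\, g([R,Q];t) \\
&= \sum_{R < P} \big(\lc(R;t) + \lc(R*v;t)\big)\, h_R(t).
\end{align*}
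By \eqref{e:local}, subtracting $\sum_{R < P} \lc(R;t)\,g_R(t)$ leaves $\lc(P;t)$.
\end{proof}

Together with Lemma~\ref{l:linear}, the following is the theorem in the introduction.

\begin{theorem}\label{t:lower}
If $P$ is a lattice polytope of dimension $d \ge 1$, then
\[
\lc(P;t) \ge n(P)\,(t + \cdots + t^d).
\]
\end{theorem}

\begin{proof}
We use induction on $n(P)$, for polytopes of all dimensions at once. If $n(P) = 0$, this is
Corollary~\ref{c:nonneg}. Otherwise, choose an interior lattice point $v$. By \eqref{e:bounds} and
Corollary~\ref{c:nonneg}, every term of \eqref{e:star} is non-negative, and the term
$R = \emptyset$ of the first sum is at least $s_{1,d}$.

Removing $v$ from the relative interior of $P$ leaves the disjoint union of the relative interiors
of the pyramids $R*v$ with $\emptyset \ne R < P$. Hence
\[
\sum_{\emptyset \ne R < P} n(R*v) = n(P) - 1.
\]
In particular, the induction hypothesis applies to each of these pyramids. By \eqref{e:bounds} and
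\eqref{e:product},
\[
\lc(R*v;t)\,h_R(t) \ge n(R*v)\; s_{1,\,\dim R + 1}\; s_{0,\,d-1-\dim R} \ge n(R*v)\, s_{1,d}.
\]
Thus the second sum in \eqref{e:star} is at least $(n(P)-1)\,s_{1,d}$, and the result follows.
\end{proof}

\begin{remark}\label{r:simplex}
If $P$ is a simplex, then so is every polytope that occurs in the induction. In this case all the
$g$-polynomials equal $1$ by Lemma~\ref{l:pyramid}, and the local $h^*$-polynomials count lattice
points in open parallelepipeds \cite{BMLattice}. Section~\ref{s:nonneg} is then unnecessary.
\end{remark}

\subsection{A refinement and examples}

The proof above discards most of the first sum in \eqref{e:star}. Keeping more of it improves the
bound. Let $b(P)$ be the number of lattice points that lie on faces of $P$ of dimension at most $d-2$.

\begin{corollary}\label{c:refine}
If $d \ge 3$ and $n(P) \ge 1$, then
\[
\lc_i \ge n(P) + b(P) - d - 1 \quad \text{for } 2 \le i \le d-1.
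\]
In particular, if $\lc_i = \lc_1$ for some such $i$, then $P$ is a simplex.
\end{corollary}

\begin{proof}
By \eqref{e:glinear} and \eqref{e:strings}, the term $R = \emptyset$ of the first sum in
\eqref{e:star} is at least $s_{1,d} + (f_0 - d - 1)\,s_{2,d-1}$. If $1 \le \dim R \le d-2$, then by
Theorem~\ref{t:lower} and \eqref{e:bounds}, the term indexed by $R$ is at least
\[
n(R)\; s_{1,\,\dim R}\; s_{1,\,d-1-\dim R} \ge n(R)\, s_{2,d-1}.
\]
The second sum is at least $(n(P)-1)\,s_{1,d}$ as before, and adding these bounds gives the first
claim. The second follows since $b(P) \ge f_0 \ge d+1$, with $f_0 = d+1$ only for a simplex.
\end{proof}

\begin{remark}
Under the same hypotheses, each facet $F$ contributes at least $n(F)\,s_{1,d-1}$ to \eqref{e:local}.
Hence, for $2 \le i \le d-1$, the coefficient of $t^i$ in $h^*(P;t)$ is at least
\[
\lc_i + \sum_F n(F) \ge \#(P \cap \Z^N) - d - 1.
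\]
The right hand side is the linear coefficient of $h^*(P;t)$, so we recover Hibi's lower bound theorem
\cite{HibLower}.
\end{remark}

\begin{example}
Let $P = [-1,1]^3$. Then $h^*(P;t) = 1 + 23t + 23t^2 + t^3$. In \eqref{e:local}, the empty face
contributes $1 + 4t$, each edge contributes $t$, and each facet contributes $t + t^2$. Hence
$\lc(P;t) = t + 17t^2 + t^3$. Since $n(P) = 1$ and $b(P) = 20$, equality holds in
Corollary~\ref{c:refine}. On the other hand, the cube $[0,1]^3$ has $\lc = t^2$, $n = 0$ and $b = 8$,
so the hypothesis $n(P) \ge 1$ cannot be removed from the corollary.
\end{example}

\end{document}
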